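\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{myproposition}[mythm]{Proposition}
\newtheorem{mycorollary}[mythm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title{Which Ricci Flows on the sphere keep the geodesic flow integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Ricci Flows on the two-sphere along which the geodesic flow retains an integral that is polynomial in the momenta, of any degree. Apart from the rotationally symmetric flows there is exactly one family. It is explicit, has no Killing field, and has zero topological entropy at all times. Every other flow has no non-trivial polynomial integral outside a countable set of times. This includes the flows starting from triaxial ellipsoids and Poisson spheres. The proof rescales the flow near the infinity of the complexified sphere and finds an obstruction at a pole of the limiting profile. We also evaluate Jane's Melnikov integral on the ellipsoid: it vanishes identically.
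\end{abstract}

\section{Introduction}

Let $g$ be a metric on a closed surface $M$, and let $H:T^*M\to\RR$ be the square of the dual norm. A \emph{polynomial integral} of degree $N$ is a smooth function on $T^*M$ which is a homogeneous polynomial of degree $N$ on each fibre and Poisson commutes with $H$. It is \emph{non-trivial} if it is not constant on $H^{-1}(1)$, and the geodesic flow is then integrable. An integral that is analytic in the momenta near the zero section splits into polynomial ones. Integrals of degree one are Killing fields. The sphere also carries many metrics with integrals of higher degree \cite{BF,BKF,Ki2}.

The \emph{Normalised Ricci Flow} of a metric of area $4\pi$ on $S^2$ is
\[
\frac{\partial g_t}{\partial t}=2(1-K)g_t ,
\]
where $K$ is the curvature of $g_t$. By Hamilton and Chow it exists for all $t\ge0$ and converges exponentially in $C^\infty$ to a round metric $g_\infty$ \cite{Ha,Ch,CK}. It differs from the Ricci Flow only by rescaling, so we work with it throughout.

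In negative curvature the flow simplifies the dynamics. Manning showed that the topological entropy decreases \cite{Ma}, and under a pinching condition the Liouville entropy increases towards it \cite{BEHM}. Jane \cite{Ja} showed that the opposite can happen. Using a Melnikov integral, evaluated numerically, he gave an integrable torus and an integrable sphere on which the flow creates entropy. He left open the classical cases of the ellipsoid and the Poisson sphere. He also showed that the Zoll property is not preserved \cite{Ja2}.

Killing fields always survive the flow, and these examples suggest that no other symmetry of the geodesic flow does. That is not quite so. Let $g_\infty$ be the metric of the unit sphere $\{|\xi|=1\}\subset\RR^3$. We call a metric a \emph{pillow} if it is isometric to
\[
g_B=\frac{g_\infty}{(\xi,B\xi)}
\]
for a positive definite symmetric matrix $B$.

\begin{myproposition}\label{A}
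A pillow remains a pillow under the Ricci Flow. Its geodesic flow has a non-trivial quadratic integral and zero topological entropy at all times. If the eigenvalues of $B$ are distinct, there is no Killing field at any time.
\end{myproposition}

The two ingredients are known separately. Solutions whose inverse conformal factor is quadratic go back to King \cite{Kin}. The rotationally symmetric pillows contain the King--Rosenau solution, or sausage \cite{Ro,FOZ}, and planar analogues without Killing fields are in \cite{BMS}. We recall the triaxial solution from the sigma-model literature (compare \cite{Ba,BL}) and claim no priority for it. The integral is that of Braden's system \cite{Br}. Our main result is that there are no further exceptions, in any degree.

\begin{mythm}\label{B}
For a Normalised Ricci Flow $g_t$, $t\ge0$, on $S^2$, one of the following holds.
\begin{enumerate}
\item[(i)] The metrics $g_t$ have a common non-zero Killing field.
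\item[(ii)] Every $g_t$ is a pillow.
\item[(iii)] For every $N$ and $\epsilon>0$, there are only finitely many $t\ge\epsilon$ at which $g_t$ has a non-trivial polynomial integral of degree at most $N$.
\end{enumerate}
\end{mythm}

No genericity or closeness to the round metric is assumed, and the integrals need not depend continuously on $t$. The theorem settles the fate of the classical integrals.

\begin{mycorollary}\label{C}
Alternative (iii) holds for the flow starting from a triaxial ellipsoid, from a Poisson sphere with distinct moments of inertia, or from any metric without non-trivial linear or quadratic integrals. The last case includes the Kovalevskaya and Goryachev--Chaplygin metrics of \cite{BKF}.
\end{mycorollary}

For the ellipsoid this loss is invisible to Jane's criterion, because his integral is identically zero (proposition \ref{Mel}). We do not prove that the entropy is positive in case (iii). That remains open, as does the existence of integrals which are not polynomial.

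Section \ref{S2} recalls the behaviour of the flow as $t\to\infty$ and proves proposition \ref{A}. In section \ref{S3} a persistent integral is turned into a formal one, and the complexified sphere is rescaled so that the metric tends to a profile in one variable. This profile has a pole. In section \ref{S4} we show that the integral forbids certain logarithms at the pole, while the Ricci Flow produces them unless we are in case (i) or (ii). Testing integrability by such logarithms is an idea of Kovalevskaya. The classical surfaces are treated in section \ref{S5}.

\section{Pillows and the Ricci Flow}\label{S2}

\subsection{The flow for large times}

Identify $(S^2,g_\infty)$ with the unit sphere, with Laplacian $\Delta$, and write $g_t=\varphi g_\infty$. Then $\varphi\to1$ exponentially, and
\begin{equation}\label{phi}
\varphi_t=\Delta\log\varphi+2\varphi-2 .
\end{equation}
On spherical harmonics of degree $l$, the linearisation $\Delta+2$ acts as $-\nu_l$, where $\nu_l=l(l+1)-2$. The \emph{degree} of a polynomial on the sphere is the highest degree of a harmonic occurring in it.

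\begin{lemma}\label{expand}
There is an asymptotic expansion in every $C^m$ norm,
\[
\varphi\sim1+\sum_{n=4,6,8,\dots}e^{-nt}\varphi_n(t,\xi),
\]
with $\varphi_n$ polynomial in $t$ and $\xi$. Two solutions on $[t_0,\infty)$ that tend exponentially to $1$ and have the same expansion are equal.
\end{lemma}

\begin{proof}
Put $\psi=\varphi-1$, so that $\psi_t-(\Delta+2)\psi=\Delta(\log(1+\psi)-\psi)$. Suppose that $\psi$ is a finite sum of the stated form up to $O(e^{-at})$, with $a>0$. As the right side is at least quadratic in $\psi$, it is such a sum up to $O(e^{-bt})$. Here $b-a$ is bounded below by a fixed positive number, and we may take $b\notin\{\nu_l\}$. The finite sum is solved for explicitly. For the remainder, integrate the modes with $\nu_l<b$ from $t=\infty$ and the others from $t=t_0$. This adds terms $e^{-\nu_lt}\times(\text{harmonic of degree }l)$ and an error $O(e^{-bt})$. Only $l\ge2$ occurs, since $\psi\to0$. Induction gives the expansion.

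For uniqueness we use log-convexity, as in \cite{AN}. The difference $w$ of two solutions has mean zero and satisfies $w_t=\Delta(aw)+2w$, where $a>0$ and both $a-1$ and $a_t$ decay exponentially. Put $I=\int w(-\Delta)^{-1}w$ and $E=\int aw^2$. Then
\[
I'=-2E+4I,\qquad E'=\int a_tw^2-2\|\nabla(aw)\|^2+4E,\qquad E^2\le I\|\nabla(aw)\|^2 .
\]
Hence $(E/I)'\le\sup|a_t/a|\cdot E/I$ as long as $I>0$. So $E/I$ is bounded, and a non-zero $I$ decays at most exponentially.
\end{proof}

Suppose the flow is not round. The first non-zero term of $\varphi-1$ solves the linearised equation, so it is $e^{-\nu_kt}\Upsilon_k$ with $\Upsilon_k$ a harmonic of some degree $k\ge2$. We fix this $k$ and set
\[
\gamma=\nu_k/k .
\]
Thus $\gamma=2$ if $k=2$, and $\gamma>2$ if $k\ge3$.

\begin{lemma}\label{degree}
The degree of $\varphi_n$ in $\xi$ is at most $n/\gamma$.
\end{lemma}

\begin{proof}
By induction, $(\partial_t-n-\Delta-2)\varphi_n$ has degree at most $n/\gamma$. A harmonic component of $\varphi_n$ of degree $l>n/\gamma$ is therefore killed by $\partial_t-n+\nu_l$. It is polynomial in $t$, so it vanishes unless $n=\nu_l$. In that case $l\ge k$, and $n/l\ge\gamma$ because $\nu_l/l$ increases with $l$. This contradicts $l>n/\gamma$.
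\end{proof}

\subsection{Proof of proposition \ref{A}}

Let $v=(\xi,B\xi)$ and $v_2=|B\xi|^2$. Then $\Delta v=2\tr B-6v$ and $|\nabla v|^2=4v_2-4v^2$. For $\varphi=1/v$, equation (\ref{phi}) reads $v_t=v\Delta v-|\nabla v|^2+2v^2-2v$. The quartic terms cancel, and what is left is
\begin{equation}\label{Bflow}
\dot B=2(\tr B-1)B-4B^2 .
\end{equation}
So pillows flow through pillows. The eigenvalues of $B$ stay positive, and distinct ones stay distinct. When the area is $4\pi$, the matrix $B$ tends to the only positive definite equilibrium, which is the identity.

Identify a covector at $\xi$ with a vector $\eta\perp\xi$, and let $L=\xi\times\eta$. Then $H=v|\eta|^2$. The quadratic form
\[
\mathcal A(\eta,\eta)=(\adj B\,L,L)=v\,(\eta,B\eta)-(\xi,B\eta)^2
\]
commutes with $|\eta|^2$. Since $\nabla v=2(B\xi-v\xi)$, we find $\mathcal A(\eta,\nabla v)=v\,dv_2(\eta)-v_2\,dv(\eta)$. Hence the function
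\begin{equation}\label{F}
F_B=(\adj B\,L,L)+v_2|\eta|^2
\end{equation}
satisfies
\[
\{H,F_B\}=2|\eta|^2\big(v\,dv_2(\eta)-v_2\,dv(\eta)-\mathcal A(\eta,\nabla v)\big)=0 .
\]
It is non-trivial unless the metric is round, in which case there are Killing fields. An analytically integrable geodesic flow has zero topological entropy; see \cite{Pa} for surfaces and \cite{CJ} in general.

Finally, a Killing field at one time is Killing at all later times, and so for $g_\infty$. It is then a rotation field preserving $v$, which is impossible if the eigenvalues are distinct. \qed

\medskip

We need one more property of pillows, in complex form. The complex sphere $\{\xi\in\CC^3:(\xi,\xi)=1\}$ is $\CC P^1\times\CC P^1$ minus the diagonal, through
\[
\xi=\frac{\big(1-z_+z_-,\ i(1+z_+z_-),\ z_++z_-\big)}{z_+-z_-},\qquad g_\infty=\frac{4\,dz_+dz_-}{(z_+-z_-)^2}.
\]
The real sphere is $z_-=-1/\bar z_+$. Let $\varpi(z)=(1-z^2,i(1+z^2),2z)$, which parametrises the null cone. A non-zero polynomial of degree $m\ge0$ has a pole of order exactly $m$ along the diagonal. The complexified rotation fields are $\chi(z_+)\partial_{z_+}+\chi(z_-)\partial_{z_-}$, with $\chi$ a polynomial of degree at most two. The field with Hamiltonian $L_i$ has $\chi$ equal to $\varpi_i$, up to a common constant.

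\begin{lemma}\label{separate}
Along a pillow flow that is not round, the trace-free part of $B^{-1}$ is a multiple of a fixed matrix $Q\neq0$. Let $P(z)=(Q\varpi,\varpi)$, and take local co-ordinates with $dw_\pm=2\,dz_\pm/\sqrt{P(z_\pm)}$. Then $g_t=\lambda\,dw_+dw_-$ with $\partial_+^2\lambda=\partial_-^2\lambda$ for all $t$.
\end{lemma}

\begin{proof}
The first claim follows from $\frac{d}{dt}B^{-1}=-2(\tr B-1)B^{-1}+4$. Let $p_\pm$ be the momenta of $w_\pm$, so that $H=4p_+p_-/\lambda$. As $(\varpi,\varpi)=0$, the integral (\ref{F}) has the form $c(t)(p_+^2+p_-^2)+UH/4$ with $c\ne0$. The equation $\{H,F_B\}=0$ says that $\partial_\mp U=-2c\,\partial_\pm\lambda$. Now equate the mixed derivatives of $U$.
\end{proof}

\section{Reduction to a profile in one variable}\label{S3}

\subsection{A formal integral}

Squaring an integral and multiplying by a power of $H$ keeps it non-trivial. So if (iii) fails, there is an even $N$ with the following property: the set $\mathcal T$ of times $t>0$ at which $g_t$ has a non-trivial integral of degree $N$ is unbounded, or accumulates in $(0,\infty)$. We assume this in sections \ref{S3} and \ref{S4}, and we assume that the flow is not round.

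\begin{lemma}\label{formal}
There is a formal series $F=\sum_{n=0,2,4,\dots}e^{-nt}F_n$ with $\{H,F\}=0$, such that $F_0$ is not constant on the round unit cotangent bundle. Each $F_n$ is a form of degree $N$ in $L$, whose coefficients are rational in $t$ and polynomial in $\xi$ of degree at most $n/\gamma+\mathrm{const}$.
\end{lemma}

\begin{proof}
Let $D_t=\{|\eta|^2/\varphi,\cdot\,\}$ act on fibrewise homogeneous polynomials of degree $N$. This first order operator has injective symbol. Its kernel contains $H^{N/2}$, so $t\in\mathcal T$ exactly when $\dim\ker D_t\ge2$.

Fix $t_*\in(0,\infty]$. Let $\Pi$ be the orthogonal projection onto the finite-dimensional space $W=\ker D_{t_*}$. Let $G=(D_{t_*}^*D_{t_*})^{-1}D_{t_*}^*$, so that $GD_{t_*}=1-\Pi$. For $t$ near $t_*$ put
\[
R_t=\big(1+G(D_t-D_{t_*})\big)^{-1}.
\]
If $D_tF=0$ then $F=R_t\Pi F$. So $\ker D_t$ is isomorphic to the kernel of the Gram form $\|D_tR_tf\|_{L^2}^2$ on $W$. Thus near $t_*$ the set $\mathcal T$ is the common zero set of the minors of size $\dim W-1$ of that form.

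Solutions of (\ref{phi}) are analytic in $t>0$ with values in $C^m$ \cite{An,Ko}, and hence so are the minors. If $\mathcal T$ accumulates in $(0,\infty)$, it is therefore all of $(0,\infty)$. In either case $\mathcal T$ is unbounded.

Now take $t_*=\infty$. By lemma \ref{expand} and the Neumann series, $R_tf$ and the minors have asymptotic expansions. The minors have arbitrarily large zeros, so their expansions vanish. The formal Gram form thus has a kernel of dimension at least two over the field $\RR(t)((e^{-2t}))$. This kernel contains two power series with independent constant terms. Let $f$ be one whose constant term is not a multiple of $|\eta|^N$, and put $F=Rf$. The leading coefficient of $DF$ would have norm zero, so $DF=0$.

Say that a tensor has spin at most $d$ if it involves only representations of $SO(3)$ of dimension at most $2d+1$. The operator $G$ is equivariant, and bounds on spin add under the Poisson bracket. By lemma \ref{degree}, $F_n$ has spin at most $n/\gamma+\mathrm{const}$. Substituting $\eta=L\times\xi$ writes $F_n$ equivariantly as a form in $L$, and its coefficients have degree at most $N$ more than the spin.
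\end{proof}

\subsection{Rescaling near the diagonal}

Near the diagonal, $\Upsilon_k$ has leading term $P(z)/(z_+-z_-)^k$, where $P=\Upsilon_k\circ\varpi\neq0$. Choose a local solution $z(w)$ of
\[
z'=\chi(z),\qquad \chi=\tfrac12P^{1/k}\neq0 ,
\]
on a small disc, and put $z_\pm=z(x\pm y)$. Then $\Upsilon_k=y^{-k}+O(y^{1-k})$, and
\[
g_\infty=\lambda_\infty(dx^2-dy^2),\qquad \lambda_\infty=y^{-2}+S(x)+O(y^2).
\]
Here $S$ is $2/3$ of the Schwarzian derivative of $z(w)$, so $S'=\frac23\chi^2\chi'''$. Consequently
\begin{equation}\label{Sconst}
S\text{ is constant}\iff\partial_x\text{ is a complexified rotation field.}
\end{equation}
The formal series $\lambda=\lambda_\infty\varphi$ satisfies $\lambda_t=2\lambda-(\partial_y^2-\partial_x^2)\log\lambda$.

Expand every coefficient as a Laurent series in $y$, and substitute
\[
\delta=e^{-\gamma t},\qquad y=\delta Y,\qquad \ell=\delta^2\lambda .
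\]
A monomial $e^{-nt}y^{-m}$ becomes $\delta^{n/\gamma-m}Y^{-m}$. By lemma \ref{degree},
\[
\ell=\sum_{\mu\ge0}\delta^\mu\ell_\mu ,
\]
where $\mu$ runs through multiples of $1/\nu_k$. Each $\ell_\mu$ is a formal Laurent series in $1/Y$, with coefficients holomorphic in $x$ and polynomial in $t$. For bounded $\mu$ the degree in $t$ is bounded as well. Indeed, a new power of $t$ arises in lemma \ref{expand} only at a resonance $n=\nu_l$ with $l>k$. A term descending from that resonance has exponent of $\delta$ at least $\nu_l/\gamma-l$, and these numbers are positive, increasing and unbounded.

The \emph{order} of such a series is its least exponent of $\delta$. The \emph{top part} of a coefficient is the coefficient of its highest power of $t$. With $\Box=\partial_Y^2-\delta^2\partial_x^2$, the flow equation becomes
\begin{equation}\label{E}
\ell_t+\gamma(2\ell+Y\ell_Y)-2\ell+\Box\log\ell=0 ,
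\end{equation}
where $\partial_t$ acts on $\delta$ too.

Write $\Lambda=\ell_0=Y^{-2}(1+\sum_{m\geq1}c_mY^{-m})$. We have $c_m=0$ for $m<k$ and $c_k=1$. Equation (\ref{E}) expresses $(\partial_t-\gamma m+\nu_m)c_m$ through the earlier coefficients, and $\nu_m\ne\gamma m$ for $m>k$. So $\Lambda$ is real, depends only on $Y$ and $k$, and solves
\begin{equation}\label{profile}
(\log\Lambda)''=2\Lambda-\gamma(2\Lambda+Y\Lambda').
\end{equation}
This is an equation of Briot--Bouquet type at $Y=\infty$, so the series converges for large $Y$. We call $\Lambda$ the \emph{profile} and put $V=1/\Lambda$. Linearising (\ref{E}) in the direction $\delta^\mu\rho$ gives, to leading order, $\partial_t\rho+\cD_\mu\rho$, where
\[
\cD_\mu\rho=(V\rho)''+\gamma Y\rho'+(2\gamma-2-\gamma\mu)\rho .
\]
The translation and scaling of $Y$ give two identities. Differentiating (\ref{profile}), and using its invariance under $\Lambda\mapsto c^2\Lambda(cY)$, we get
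\begin{equation}\label{symm}
\cD_\mu\Lambda'=-\gamma(\mu+1)\Lambda',\qquad \cD_\mu(Y\Lambda'+2\Lambda)=-\gamma\mu(Y\Lambda'+2\Lambda).
\end{equation}
The operator $\cD_\mu$ is regular singular at $Y=\infty$. So formal Laurent solutions of $\cD_\mu\rho=f$ converge when $f$ does.

\subsection{The pole of the profile}

Let $s=Y-Y_0$, with $Y_0$ as in the next lemma. Let $\cR$ be the algebra of functions which, as $s\downarrow0$, have a termwise differentiable asymptotic expansion $\sum_{m\ge m_0}s^mP_m(\log s)$, with $m$ integral and $P_m$ polynomial. It is closed under integration. We write $\log^*s$ for an unspecified power of $|\log s|$.

\begin{lemma}\label{pole}
The profile continues to a positive analytic function on $(Y_0,\infty)$, for some $Y_0>0$, with $V\in\cR$ and
\[
V=\gamma Y_0s+\tfrac12(\gamma-2)s^2\log s+O(s^2).
\]
If $k=2$, then $V=Y^2-1$.
\end{lemma}

\begin{proof}
Let $M=\int_Y^\infty\Lambda$. One integration of (\ref{profile}) gives
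\begin{equation}\label{VM}
V'=\gamma Y-(\gamma-2)VM,\qquad M'=-1/V ,
\end{equation}
and the formula for $k=2$ follows. The function $\Phi=Y^2\Lambda$ satisfies
\[
Y\Phi'/\Phi=2-\gamma\Phi+(\gamma-2)YM .
\]
For large $Y$ it is decreasing and greater than $1$. While it is decreasing on $(Y,\infty)$ we have $YM\le\Phi$, and then $Y\Phi'\le-2\Phi(\Phi-1)<0$. So it is decreasing on the whole interval of existence. There $VM\le Y$, that is, $2Y\le V'\le\gamma Y$. Since $V<Y^2$ for large $Y$, the function $V$ reaches zero at some $Y_0>0$, and $V\asymp s$.

Now $M=O(\log s)$, so (\ref{VM}) gives $V=\gamma Y_0s+O(s^2\log s)$. Then $VM=-s\log s+O(s)$, which gives the stated terms. Each further substitution in (\ref{VM}) gains a power of $s$, and the equations give the expansions of the derivatives.
\end{proof}

Put $r=1/(\gamma Y_0)$. We shall use
\begin{equation}\label{Lam}
\Lambda'=-rs^{-2}+\mathrm{const}\cdot s^{-1}+O(\log^*s),\qquad s\Lambda'+2\Lambda=rs^{-1}+O(\log s).
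\end{equation}

\begin{lemma}\label{linear}
Let $\cD_\mu\rho=f$, where $f\in\cR$ and $f=O(\log s)$. Then $\rho\in\cR$, and
\begin{equation}\label{shape}
\rho=a_2s^{-2}+a_1s^{-1}+O(\log^*s)
\end{equation}
for some constants $a_1,a_2$. If $f=0$ and $\rho=O(s)$, then $\rho=0$.
\end{lemma}

\begin{proof}
Let $E=\exp\int\gamma Y\Lambda$, which lies in $\cR$ and is comparable to $s$. Put $u=EV\rho$ and $I=(V\rho)'+\gamma Y\rho$. The equation becomes
\[
u'=EI,\qquad I'=(2-\gamma+\gamma\mu)\,\frac{u}{EV}+f .
\]
Integrating twice from a fixed $s_1$ gives $|u(s)|\le C+C\int_s^{s_1}|u|$. So $u$ is bounded, $I=O(1/s)$, and $u=u_0+O(s)$. Each further substitution gains a power of $s$. Hence $\rho\in\cR$ and $\rho=a_2s^{-2}+O(s^{-1}\log^*s)$.

The operator $\cD_\mu$ takes a leading term $s^m\log^is$ to $m(m+2)s^{m-1}\log^is/r$. By (\ref{symm}), $\cD_\mu(\rho+a_2\Lambda'/r)=O(s^{-2})$. So no logarithm accompanies $s^{-1}$, and (\ref{shape}) follows.

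If $f=0$ and $\rho=O(s)$, then $u$ and $I$ vanish at $s=0$. Integrating from there gives $|\rho(s)|\le C\int_0^s|\rho|$, so $\rho=0$.
\end{proof}

\section{Explicit calculation of the obstruction}\label{S4}

\subsection{What a polynomial integral forbids}

For a polynomial $C$ in a variable $p$, whose coefficients are formal Laurent series in $1/Y$, put
\[
\cL C=2(p^2-\Lambda)C_Y-\Lambda'C .
\]

\begin{definition}
A function $\rho\in\cR$ is \emph{admissible} if there are constants $a,b,c$ with
\[
\rho=a\Lambda'+b(Y\Lambda'+2\Lambda)+c+O(s).
\]
\end{definition}

\begin{lemma}\label{wall}
Let $\alpha,\beta\in\CC[p]$.
\begin{enumerate}
\item[(a)] If $\cL C=\beta$, then $C=0$ and $\beta=0$.
\item[(b)] Let $\rho$ be a convergent Laurent series in $1/Y$ that continues to $(Y_0,\infty)$, lies in $\cR$ and satisfies (\ref{shape}). If $\cL C=\alpha\rho+\beta$ with $\alpha\ne0$, then $\rho$ is admissible.
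\end{enumerate}
\end{lemma}

\begin{proof}
We treat (a) as the case $\alpha=0$. Since
\[
\cL(a+bY)=2bp^2-a\Lambda'-b(Y\Lambda'+2\Lambda),
\]
we may subtract $a\Lambda'+b(Y\Lambda'+2\Lambda)$ from $\rho$ at the cost of changing $C$ and $\beta$. By (\ref{Lam}) we may therefore assume that $\rho=O(\log^is)$ for some $i\ge0$.

Comparing coefficients of $p^j$, with $C=\sum C_jp^j$, gives
\begin{equation}\label{rec}
2C_{j-2}'-(2\Lambda C_j'+\Lambda'C_j)=\alpha_j\rho+\beta_j .
\end{equation}
By descending induction, each $C_j$ converges, continues to $(Y_0,\infty)$ and lies in $\cR$. We claim that
\begin{equation}\label{small}
C_j=O(s^2\log^is)\quad\text{for all }j .
\end{equation}
If not, take the $C_j$ with the largest leading term, a multiple of $s^m\log^{i'}s$. The bracket in (\ref{rec}) then has leading term a multiple of $r(2m-1)s^{m-2}\log^{i'}s$. This is non-zero because $m$ is an integer. It dominates every other term of (\ref{rec}), which is absurd.

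Suppose $C\neq0$ has degree $n$, and $\alpha_{n+2}=0$. Then $C_n'$ is constant by (\ref{rec}), so $C_n=0$ by (\ref{small}), a contradiction. This proves (a). In case (b), with $d=\deg\alpha$, it shows that $C_j=0$ for $j>d-2$. Hence
\[
\alpha_d\rho+\beta_d=2C_{d-2}'=O(s\log^is).
\]
So $\rho$ is bounded, and we can repeat the argument with $i=0$. This gives $\rho=c+O(s)$.
\end{proof}

\begin{proposition}\label{key}
Let $\mu>0$, and suppose that $\partial_x\ell_\nu$ is independent of $Y$ for all $\nu<\mu$. Let $\rho$ be the top part of $\partial_x\ell_\mu-c(t,x)$, for any polynomial $c$ in $t$ independent of $Y$. Then for each $x$ there is a relation $\cL C=\alpha\rho+\beta$ with $\alpha,\beta\in\CC[p]$ and $\alpha\ne0$.
\end{proposition}

\begin{proof}
Let $p/\delta$ and $q/\delta$ be the momenta conjugate to $x$ and $y$. The level $H=1$ is $q^2=p^2-\ell$. On it the geodesic flow is, up to a change of time,
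\[
\dot x=2\delta p,\qquad \dot Y=-2q,\qquad \dot p=\delta\ell_x,\qquad \dot q=\ell_Y .
\]
The integral of lemma \ref{formal} restricts to $A+qC$. Here $A$ and $C$ are polynomials in $p$, and $A$ is even because $N$ is. The functions $L_i$ have no pole on the diagonal, so the degree bound in that lemma shows that the orders of $A$ and $C$ are bounded below.

Their coefficients are rational in $t$, and $t$ is only a parameter in this proof. We may give it any value outside a countable set of real numbers. With $\mathcal X=2p\,\partial_x+\ell_x\partial_p$, conservation of $A+qC$ means
\begin{equation}\label{cons}
2A_Y=\delta\,\mathcal XC,\qquad 2(p^2-\ell)C_Y-\ell_YC=\delta\,\mathcal XA .
\end{equation}
Since $F_0$ is not constant, $A+qC$ is not a series in $\delta$ with constant coefficients. Subtracting such a series and dividing by a power of $\delta$, we arrange that $A+qC$ has order zero and that its leading coefficient is not constant.

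Choose $f=\sum_{0<\nu<\mu}\delta^\nu f_\nu(t,x)$ with $f_\nu'=\partial_x\ell_\nu$. Write $A$ as a polynomial in $h=p^2-f$, and take $x$-derivatives at fixed $h$. Then
\[
\mathcal XA=2p\big(A_x+(\ell_x-f')A_h\big),\qquad \ell_x-f'=\delta^\mu\partial_x\ell_\mu+\dots
\]
We show by induction on $\nu\le\mu$ that $A_x$ has order at least $\nu$ and $C$ has order at least $\nu+1$. For $\nu=0$, a leading coefficient of $C$ of order less than $1$ would be killed by $\cL$, which lemma \ref{wall}(a) excludes.

Assume the claim for $\nu$. By the first equation of (\ref{cons}), $A_Y$ has order at least $\nu+2$, so $A_\nu$ is independent of $Y$. If $\nu<\mu$, the second equation gives $\cL C_{\nu+1}=2p\,\partial_xA_\nu$. Here subscripts denote coefficients of powers of $\delta$, and $h=p^2$ to leading order. Both sides vanish by lemma \ref{wall}(a), and the induction continues.

At $\nu=\mu$ we obtain instead
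\begin{equation}\label{rel}
\cL C_{\mu+1}=2p\,(\partial_hA_0)\,\partial_x\ell_\mu+2p\,\partial_xA_\mu .
\end{equation}
As $C_0=0$ and $A_0$ is independent of $x$ and $Y$, our normalisation gives $\partial_hA_0\ne0$.

It remains to pass to the top part. The series $A_0$, $A_\mu$ are polynomials in $p$ over $\CC(t)$ for each $x$. The coefficients of $C_{\mu+1}$ are determined by (\ref{rel}) through the recursion (\ref{rec}), up to finitely many constants of integration, so they have a common denominator in $t$. Clear denominators, absorb $c$ into the last term, and take the coefficient of the highest power of $t$ in the product.
\end{proof}

\subsection{What the Ricci Flow produces}

\begin{lemma}\label{rigid}
Let $\mu>0$, and let $\rho$ be admissible with $\cD_\mu\rho=O(\log s)$. Then $\rho=c+O(s)$ and
\[
\cD_\mu\rho=c(\gamma-2)\log s+O(1).
\]
In particular, if $k\ge3$ and $\cD_\mu\rho=0$, then $\rho=0$.
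\end{lemma}

\begin{proof}
By (\ref{symm}) and lemma \ref{pole},
\[
\cD_\mu\rho=-\gamma\big((\mu+1)a+\mu bY_0\big)\Lambda'-\gamma\mu b\,(s\Lambda'+2\Lambda)+c(\gamma-2)\log s+O(1).
\]
By (\ref{Lam}), the terms in $s^{-2}$ and $s^{-1}$ vanish only if $a=b=0$. If $k\geq3$ and $\cD_\mu\rho=0$, then $c=0$ as well, and lemma \ref{linear} applies.
\end{proof}

When $k=2$ the profile has no logarithm, but its decaying perturbations do.

\begin{lemma}\label{two}
Let $k=2$ and $\mu>0$. Let $\rho\ne0$ be a Laurent series in $1/Y$ with $\rho=O(Y^{-2})$ and $\cD_\mu\rho=0$. Then $\rho$ is not admissible, and
\[
(V^2\rho)''=\kappa\log s+O(1)\quad\text{with }\kappa\ne0 .
\]
\end{lemma}

\begin{proof}
The equation is
\[
\big((Y^2-1)^3\rho'\big)'=(2\mu-4)(Y^2-1)^2\rho .
\]
If $\rho$ begins with $Y^{-m-2}$, $m\ge0$, then $2\mu=(m-2)(m+1)$. So $m\ge3$ and $\mu\ge2$. If $\rho$ were admissible, it would be bounded at $Y=1$ by lemma \ref{rigid}. Multiplying the equation by $\bar\rho$ and integrating over $(1,\infty)$ would then give $\rho'=0$, a contradiction.

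The exponents at the regular singular point $Y=1$ are $-2$ and $0$. So $\rho=\rho_1+\kappa_1\rho_2\log s$, where $\rho_1$ is meromorphic with at most a double pole, and $\rho_2$ is holomorphic with $\rho_2(1)=1$. By (\ref{Lam}), and as $\Lambda$ is meromorphic here, $\rho_1$ is admissible. Hence $\kappa_1\ne0$, and $\kappa=8\kappa_1$.
\end{proof}

\subsection{Proof of theorem \ref{B}}

Differentiating (\ref{E}) shows that $\omega=\ell_x$ satisfies
\begin{equation}\label{Lx}
\mathcal E\omega:=\omega_t+\gamma(2\omega+Y\omega_Y)-2\omega+\Box(\omega/\ell)=0 .
\end{equation}
Suppose first that $\omega=0$. Then $S$ is constant, and by (\ref{Sconst}) $\partial_x$ is a complexified rotation field that kills every $\varphi_n$. The $\varphi_n$ are real, so the real and imaginary parts of this field kill them too. Thus a circle of rotations preserves the expansion of $\varphi$. By lemma \ref{expand} it preserves $\varphi$, and we are in case (i).

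Suppose from now on that $\omega\ne0$. Its order $\mu$ is positive, since $\Lambda$ does not depend on $x$. By (\ref{Lx}), the top part $\rho$ of its leading coefficient solves $\cD_\mu\rho=0$. By lemma \ref{linear}, proposition \ref{key} and lemma \ref{wall}, $\rho$ is admissible for each $x$.

\emph{The case $k\ge3$} is now excluded by lemma \ref{rigid}.

\emph{The case $k=2$ with $S$ constant} is excluded by lemma \ref{two}. Indeed $\partial_x$ is then a rotation field, so the $\partial_x\varphi_n$ are polynomials and $\omega=\delta^2\lambda_\infty\partial_x\varphi$. The terms of least order come from the leading poles of these polynomials, which have order $m\ge0$. Hence $\rho=O(Y^{-2})$.

\emph{The case $k=2$ with $S$ not constant} remains. Write $\Upsilon_2=(\xi,Q\xi)$ with $Q$ trace-free. The linearisation of (\ref{Bflow}) at the identity is $-4$ on trace-free matrices and $2$ on scalars. So there is a solution, defined for large $t$, with $B=1-e^{-4t}Q+O(e^{-8t})$. We mark the quantities of this pillow flow with a tilde. It has the same leading harmonic $\Upsilon_2$, and so the same co-ordinates and profile. By lemma \ref{separate}, $\tilde\lambda_{xy}=0$. Therefore
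\[
\tilde\omega\text{ is independent of }Y,\qquad \tilde\omega=\delta^2S'(x)+O(\delta^4).
\]

If the expansions of $\varphi$ and $\tilde\varphi$ agree, then $\varphi=\tilde\varphi$ for large $t$ by lemma \ref{expand}. By analyticity in $t$, the function $1/\varphi$ is then a quadratic form for all $t$. This is case (ii). We suppose that $d=\ell-\tilde\ell\ne0$, of order $\mu_1>0$, and seek a contradiction.

The first term of $\varphi-\tilde\varphi$ solves the linearised equation, so it is $e^{-\nu_lt}$ times a harmonic of degree $l\ge3$. Hence $\mu_1\le\nu_l/2-l$. A monomial $e^{-nt}y^{-m-2}$ of $\lambda-\tilde\lambda$ has $n\ge\nu_l$ and contributes to $d$ at order $n/2-m$. If this order is at most $\mu_1+2$, then $m\ge l-2\geq 1$. Thus
\begin{equation}\label{decay}
d_\nu=O(Y^{-3})\quad\text{for }\nu\le\mu_1+2 .
\end{equation}

Let $\theta=d_x=\omega-\tilde\omega$. Subtracting the two versions of (\ref{Lx}) gives
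\begin{equation}\label{theta}
\mathcal E\theta=\Box\Big(\frac{\tilde\omega\,d}{\ell\tilde\ell}\Big)=\delta^{\mu_1+2}S'\,(V^2d_{\mu_1})_{YY}+\text{higher orders}.
\end{equation}
Since $\tilde\omega$ is independent of $Y$, proposition \ref{key} applies to the top part of the leading coefficient of $\theta$.

If $\theta$ had order $\mu<\mu_1+2$, this top part would solve $\cD_\mu\rho=0$ and be admissible. That contradicts (\ref{decay}) and lemma \ref{two}. So $\theta$ has order at least $\mu=\mu_1+2$, and in particular $d_{\mu_1}$ is independent of $x$. Equation (\ref{theta}) now gives
\[
\partial_t\theta_\mu+\cD_\mu\theta_\mu=S'\,(V^2d_{\mu_1})_{YY}.
\]
Let $j$ be the degree of $d_{\mu_1}$ in $t$, and let $\sigma$ be its top part. Subtracting the two versions of (\ref{E}) shows that $\cD_{\mu_1}\sigma=0$, so lemma \ref{two} applies to $\sigma$.

If $\theta_\mu$ had degree greater than $j$ in $t$, its top part would give the same contradiction as before. So the coefficient $\rho$ of $t^j$ in $\theta_\mu$ is either zero or the top part, and
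\[
\cD_\mu\rho=S'(x)\,(V^2\sigma)''=\kappa S'(x)\log s+O(1),\qquad\kappa\ne0 .
\]
By lemma \ref{linear}, proposition \ref{key} and lemma \ref{wall}, $\rho$ is admissible. Since $\gamma=2$, lemma \ref{rigid} says that $\cD_\mu\rho$ is bounded. This is false wherever $S'(x)\ne0$, and theorem \ref{B} is proved. \qed

\section{Ellipsoids and Poisson spheres}\label{S5}

Let $a_1>a_2>a_3>0$ and $\Pi(u)=4(a_1-u)(u-a_2)(u-a_3)$. In elliptic co-ordinates \cite{BF}, the ellipsoid with squared semi-axes $a_i$ has metric and curvature
\[
(u-w)(dx^2+dy^2),\qquad K=\frac{a_1a_2a_3}{(uw)^2},
\]
where $u=u(x)\in[a_2,a_1]$ and $w=w(y)\in[a_3,a_2]$ satisfy $u_x^2=\Pi(u)/u$ and $w_y^2=-\Pi(w)/w$. The Poisson sphere is, up to scale, this metric divided by $uw$.

\begin{proof}[Proof of corollary \ref{C}]
In cases (i) and (ii) the initial metric has a non-trivial linear or quadratic integral. This proves the last assertion.

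On a sphere that is not round, the quadratic integral is unique up to scale and multiples of $H$ \cite{Ki1}. Hence so are its separating co-ordinates, in which the metric is $\lambda(dx^2+dy^2)$ with $\lambda_{xy}=0$. In case (i) we clearly have $(K\lambda)_{xy}=0$. The same holds in case (ii), by lemma \ref{separate} and the identity $K\lambda=\lambda-\lambda_t/2$.

On the ellipsoid, however, $K\lambda$ is a multiple of $(u-w)/(uw)^2$, which is not a sum of a function of $u$ and a function of $w$. On the Poisson sphere, $K\lambda$ differs from this by $\frac12(\partial_x^2+\partial_y^2)\log(uw)$, which is such a sum. So neither surface falls under (i) or (ii).
\end{proof}

On the ellipsoid, let $X$ generate the unit speed geodesic flow, and let $X_F$ be the Hamiltonian vector field of the integral
\[
F=\frac{(w-a_2)p_x^2+(u-a_2)p_y^2}{u-w}.
\]
This field vanishes along the two hyperbolic orbits over the ellipse through the umbilics. Their connections lie in $F=0$. The Melnikov integral of \cite{Ja} is $\int_{-\infty}^\infty X_FK\,dt$, taken along a connecting orbit.

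\begin{proposition}\label{Mel}
On every triaxial ellipsoid this integral vanishes identically.
\end{proposition}

\begin{proof}
On $F=0$ we have $p_x^2=u-a_2$ and $p_y^2=a_2-w$. Put $\alpha=1/u$ and $\beta=1/w$, and let a prime denote $(u-w)X$. Then $\alpha'^2=T(\alpha)$ and $\beta'^2=T(\beta)$, where $T(\alpha)=\alpha^4(1-a_2\alpha)\Pi(1/\alpha)$ is a polynomial of degree five.

The function $U=(\alpha'+\beta')/(\alpha-\beta)=-uw\,X(\alpha+\beta)$ is smooth on the unit tangent bundle, and
\[
U'=\frac{T_\alpha(\alpha)+T_\beta(\beta)}{2(\alpha-\beta)}-\frac{T(\alpha)-T(\beta)}{(\alpha-\beta)^2}.
\]
The monomials of $T$ of degree at most two contribute nothing. Those of degree three, four and five contribute multiples of
\[
\alpha-\beta,\qquad \alpha^2-\beta^2,\qquad 3(\alpha^3-\beta^3)+\alpha\beta(\alpha-\beta).
\]
Since $(u-w)K=-a_1a_2a_3\,\alpha\beta(\alpha-\beta)$, there are a constant $c$ and a polynomial $R$ in $1/u$ such that, on $F=0$,
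\[
K=c\,XU+\sigma,\qquad \sigma=\frac{R(u)-R(w)}{u-w}.
\]

Let $G=\big((w-a_2)R(u)-(u-a_2)R(w)\big)/(u-w)$. It is symmetric in $u$ and $w$, hence smooth. We have $G_u=(w-a_2)\sigma_u$ and $G_w=(u-a_2)\sigma_w$, so $X_F\sigma=2XG$. As $X_F$ is tangent to $F=0$ and commutes with $X$,
\[
X_FK=X\big(c\,X_FU+2G\big)\quad\text{on }F=0 .
\]
On both hyperbolic orbits $X_F=0$ and $G=-R(a_2)$. The integral is therefore zero.
\end{proof}

\end{document}
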